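# A short proof of Shi's classification of diagonal Nichols algebras over the Suzuki algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi showed that a finite-dimensional Nichols algebra of diagonal type over a simple Yetter–Drinfeld module of the Suzuki algebra $A_{N\,2n}^{\mu\lambda}$ belongs to one of six families. We prove this without first constructing the simple modules and without any classification theorem for Nichols algebras. The proof covers both parities of the second index. It also decides exactly which simple modules are of diagonal type and where each family occurs.

## 1. Introduction

Let $\Bbbk$ be algebraically closed of characteristic $0$. Let $H=A_{NL}^{\mu\lambda}$ be Suzuki's Hopf algebra, where $N\ge1$, $L\ge2$ and $\mu,\lambda=\pm1$. We abbreviate "left Yetter–Drinfeld" to YD.

A braiding is *diagonal* if $c(m_i\otimes m_k)=q_{ik}\,m_k\otimes m_i$ in some basis. Its *diagram* has vertex labels $q_{ii}$ and edge labels $q_{ik}q_{ki}$, where the label $1$ means no edge. The diagram does not depend on the diagonal basis. We write $D(q,\theta)$ for two vertices labelled $q$ with edge label $\theta$.

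**Theorem 1.** *Let $M$ be a simple YD module over $H$, of diagonal type, with $\dim\mathfrak B(M)<\infty$. Then its diagram is one of the following.*

| Type | Diagram |
|---|---|
| Cartan $A_1$ | one vertex $q\neq1$ |
| Cartan $A_1\times A_1$ | $D(q,1)$, $q\ne1$ |
| Cartan $A_2$ | $D(q,q^{-1})$, $q\ne1$ |
| Cartan $A_2\times A_2$ | two disjoint copies of $D(-1,-1)$ |
| super $\mathbf A_2(\,\cdot\,;\mathbb I_2)$ | $D(-1,\theta)$, $\theta\ne\pm1$ |
| $\mathfrak{ufo}(8)$ | $D(-\zeta^2,\zeta)$, $\zeta$ of order $12$ |

### Earlier work

For even $L$ this is the main theorem of Shi [S1, Theorem 1.2]. He treats odd $L$ separately in [S2].

The proof in [S1] lists the simple $H$-modules and decomposes the YD modules induced from them. It sorts the summands into twelve families and computes the braiding of each. It then applies Heckenberger's classification [H2], the criterion for racks of type D [AFGV], and the Heckenberger–Vendramin classification [HV].

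The family $\mathscr K$ is left undecided in [S1] for $L\ge6$ and for $(L,\lambda)=(4,-1)$. Shi settled these cases in [S3] by a case-by-case comparison with dihedral racks. The simplest complete proof I know of is [S1] together with [S3]. Those papers also study non-diagonal Nichols algebras, which are not considered here.

### What is new

We deduce Theorem 1 from the following statement. It has no finiteness hypothesis and is proved by linear algebra.

**Theorem 2.** *Let $M$ be a simple YD module over $H$ of diagonal type. Then one of the following holds.*

1. *$\dim M=1$.*
2. *The diagram of $M$ is some $D(q,\theta)$.*
3. *$L=4$, $\lambda=1$, and the diagram is $Q(q)$: four vertices labelled $q$, two disjoint edges labelled $-q^2$, and the other four edges labelled $q^2$.*

One transformation rule for pairs of vectors (Lemma 3) replaces the lists of modules. One commutation relation shows that the large modules are not diagonal, so racks never enter. A short eigenvalue count (Lemma 5) replaces Heckenberger's tables. Beyond textbook material, we quote only Suzuki's formula $\dim H=4NL$ and three general facts about Nichols algebras, stated in Section 4.

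Sections 2–4 contain the whole proof of Theorem 1. Section 5 recovers the module-by-module conditions to which Shi's theorem refers, and his count of the simple modules. It also shows that $\mathfrak{ufo}(8)$ occurs if and only if $48\mid N$ and $16\mid L$, which sharpens [S1, Corollaries 4.8 and 4.11].

Several ideas have earlier sources. Descriptions of $H$ by groups and central idempotents appear in [Su, W, Sh]. Pairs adapt the orbit method for doubles of groups and abelian extensions [DPR, Na]. The eigenvalue count is a simple version of the analysis of the roots $k\alpha_1+2\alpha_2$ in [HZ].

## 2. Pairs

The algebra $H$ is generated by $x_{11},x_{12},x_{21},x_{22}$. The product of one of $x_{11},x_{22}$ with one of $x_{12},x_{21}$, in either order, is zero. The other relations are
$$x_{11}^2=x_{22}^2,\qquad x_{12}^2=x_{21}^2,\qquad x_{11}^{2N}+\mu x_{12}^{2N}=1,$$
$$x_{11}x_{22}x_{11}\cdots=x_{22}x_{11}x_{22}\cdots,\qquad x_{21}x_{12}x_{21}\cdots=\lambda\,x_{12}x_{21}x_{12}\cdots,$$
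with $L$ factors in each alternating product. The coproduct is $\Delta x_{ik}=\sum_l x_{il}\otimes x_{lk}$, and $\dim H=4NL$ [Su].

The elements $e_0=x_{11}^{2N}$ and $e_1=\mu x_{12}^{2N}$ are complementary central idempotents. Since $\Delta e_0=e_0\otimes e_0+e_1\otimes e_1$, the central involution $\epsilon=e_0-e_1$ is group-like. Put
$$a=x_{11}+x_{12},\qquad b=x_{22}+x_{21},\qquad z=a^2=b^2,\qquad r=ab^{-1}.$$
Then $z$ is central, and the relations become
$$ara^{-1}=r^{-1},\qquad z^N=e_0+\mu e_1,\qquad r^L=e_0+\lambda e_1. \tag{1}$$
The last two right-hand sides lie in $\{1,\epsilon\}$. So the group $E=\langle a,b,\epsilon\rangle$ consists of the elements
$$\epsilon^iz^sr^ta^d\qquad(i,d\in\{0,1\},\ 0\le s<N,\ 0\le t<L).$$
They span $H$, so by dimension they form a basis. Thus (1), with $\epsilon$ a central involution, presents $H$. We call $d$ the *parity* of the element.

Let $g\mapsto\bar g$ be the automorphism that fixes $\epsilon$ and exchanges $a$ and $b$. It fixes $z$ and inverts $r$. For $g\in E$,
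$$\Delta g=ge_0\otimes g+ge_1\otimes\bar g,\qquad S(g)=g^{-1}e_0+\bar g^{-1}e_1. \tag{2}$$
Indeed, the first formula holds for $a,b,\epsilon$ and is preserved by products. The second follows from the first.

The central group-likes $\epsilon$ and $z$ act as YD endomorphisms, hence as scalars on a simple YD module. So let $M$ be a finite-dimensional YD module, with coaction $\delta$, on which
$$\epsilon=(-1)^j,\qquad j\in\{0,1\}.$$
For $g\in E$, call $(v,w)\in M\oplus M$ a **$g$-pair** if
$$\delta v=ge_0\otimes v+ge_1\otimes w,\qquad \delta w=\bar ge_0\otimes w+\bar ge_1\otimes v.$$
The $g$-pairs form a vector space. A nonzero pair has both entries nonzero and determines $g$. Let $M_g$ be the space of first entries of $g$-pairs.

**Lemma 3.** *We have $M=\bigoplus_{g\in E/\langle\epsilon\rangle}M_g$. If $(v,w)$ is a $g$-pair, then:*

**(a)** *$(w,v)$ is a $\bar g$-pair, and $(v,-w)$ is an $\epsilon g$-pair.*

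**(b)** *For $h\in E$, $(hv,\bar hw)$ is an $(h*g)$-pair, where $h*g=hgh^{-1}$ if $j=0$ and $h*g=hg\bar h^{-1}$ if $j=1$.*

**(c)** *For $m\in M$, $c(v\otimes m)$ equals $gm\otimes v$ if $j=0$ and $gm\otimes w$ if $j=1$.*

*Proof.* Parts (a) and (c) follow directly from the definitions.

For $m\in M$ write $\delta m=\sum_g(ge_0\otimes v_g+ge_1\otimes w_g)$, summing over representatives of $E/\langle\epsilon\rangle$. By (2),
$$\Delta(ge_0)=ge_0\otimes ge_0+ge_1\otimes\bar ge_1,\qquad \Delta(ge_1)=ge_0\otimes ge_1+ge_1\otimes\bar ge_0.$$
Coassociativity therefore says that each $(v_g,w_g)$ is a $g$-pair. The counit gives $m=\sum v_g$. The sum of the $M_g$ is direct, because $(e_0\otimes1)\delta v=ge_0\otimes v$ for $v\in M_g$.

For (b), use the YD condition $\delta(hv)=h_{(1)}v_{(-1)}S(h_{(3)})\otimes h_{(2)}v_{(0)}$. Write $h^{[i]}$ for $h$ when $i$ is even and for $\bar h$ when $i$ is odd. Then
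$$h_{(1)}\otimes h_{(2)}\otimes h_{(3)}=\sum_{i,l\in\{0,1\}}he_i\otimes h^{[i]}e_l\otimes h^{[i+l]}.$$
Only the terms with $l=j$ contribute, and $e_iS(h^{[i+j]})=e_i(h^{[j]})^{-1}$. Hence the YD condition reads
$$\delta(hv)=(h*g)e_0\otimes hv+(h*g)e_1\otimes\bar hw. \tag{3}$$
The equation for $\delta(\bar hw)$ is (3) applied to $\bar h$ and $(w,v)$. ∎

**Lemma 4.** *If $c$ is diagonal in a basis $(m_i)$, then every $g$ with $M_g\neq0$ acts diagonally in that basis.*

*Proof.* We have $c(M\otimes m_i)\subseteq m_i\otimes M$. Apply Lemma 3(c) to a nonzero $g$-pair. ∎

## 3. Proof of Theorem 2

Let $M$ be simple. Choose $g=z^sr^ta^d$ with $M_g\ne0$. There are two cases.

### Case A: $d=j$

By (1), $a*g=b*g=\bar g$. So the operators
$$(v,w)\mapsto(aw,bv),\qquad (v,w)\mapsto(bw,av)$$
preserve the space of $g$-pairs. They commute, since both composites equal $z$. A common eigenvector $(v,w)$ satisfies
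$$aw=\alpha v,\qquad bv=\alpha w,\qquad bw=\beta v,\qquad av=\beta w \tag{4}$$
for some $\alpha,\beta\in\Bbbk^\times$. Thus $\Bbbk v+\Bbbk w$ is a YD submodule, and so equals $M$.

The element $z$ acts as $\alpha\beta$. The element $r$ acts as $\alpha/\beta$ on $v$ and as $\beta/\alpha$ on $w$. Put
$$q=\alpha^{s+t+j}\beta^{s-t},\qquad p=\alpha^{s-t}\beta^{s+t+j}. \tag{5}$$
If $\dim M=1$, the braiding is the scalar $q$. Suppose that $\dim M=2$.

If $j=0$, then $g=\operatorname{diag}(q,p)$ and $\bar g=\operatorname{diag}(p,q)$ in the basis $v,w$. By Lemma 3(c), the braiding is diagonal with diagram $D(q,p^2)$.

If $j=1$, then $gv=pw$, $gw=qv$, $\bar gv=qw$ and $\bar gw=pv$. If $c$ is diagonal, then $g$ and $\bar g$ commute on $M$ by Lemma 4, so $p^2=q^2$. Conversely, if $p^2=q^2$, Lemma 3(c) gives
$$c(m\otimes m')=p^{-1}\,gm'\otimes gm.$$
Since $g$ has the two eigenvalues $\pm\sqrt{pq}$, this braiding is diagonal with diagram $D(q,q^2)$.

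### Case B: $d\ne j$

Now $r*g=r^2g$. Moreover, $\bar g=z^sr^{-t-1}a$ if $j=0$, and $a*g=z^sr^{1-t}$ if $j=1$. The first move adds $2$ to $t$, and the other two change $t$ modulo $2$. Hence $M_{r^ig}\neq0$ for every $i$, and we may take $t=0$.

**The obstruction.** Suppose that $c$ is diagonal. By Lemma 4, $r=(rg)g^{-1}$ acts diagonally, so $c(r\otimes1)=(1\otimes r)c$. Evaluate this on $v\otimes m$, where $(v,w)$ is a nonzero $g$-pair:
$$r^2gm\otimes rv=gm\otimes rv\quad(j=0),\qquad r^2gm\otimes r^{-1}w=gm\otimes rw\quad(j=1).$$
Therefore
$$r^2\text{ acts on }M\text{ as a scalar, and this scalar is }1\text{ if }j=0. \tag{6}$$
The scalar is $\pm1$, because $r^2$ is conjugate to its inverse. So $(r^2v,r^{-2}w)=\pm(v,w)$ is both an $r^4g$-pair and a $g$-pair. Thus $r^4=1$ in $E$, which means that
$$L=2,\qquad\text{or}\qquad L=4\text{ and }\lambda=1.$$

**A basis.** This step works for every even $L=2n$, whether or not $c$ is diagonal. By Lemma 3, the following two operators preserve the $g$-pairs:
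$$(v,w)\mapsto(r^nv,\lambda r^{-n}w),\qquad (v,w)\mapsto\begin{cases}(av,bw),&j=0,\\ (w,v),&j=1.\end{cases}$$
They commute, because $r^{2n}=\lambda^j$ on $M$. Choose a common eigenvector $(v,w)$. Then $r^nv=\eta v$ with $\eta^2=\lambda^j$.

- If $j=0$, then $av=\alpha v$ and $bw=\alpha w$ for some $\alpha$. Put $u=w$.
- If $j=1$, then $w=\pm v$. Replacing $g$ by $\epsilon g$ if necessary, assume $w=v$. Put $u=av$.

In both cases $r^nu=\lambda\eta u$, and $gv=qv$ for a scalar $q$. Put $v_i=r^iv$ and $u_i=r^iu$. Lemma 3 gives
$$\begin{array}{lll} j=0:&(v_i,u_{-i})\text{ is an }r^{2i}g\text{-pair},&(u_i,v_{-i})\text{ is an }r^{2i-1}g\text{-pair};\\ j=1:&(v_i,v_{-i})\text{ is an }r^{2i}g\text{-pair},&(u_i,u_{-i-1})\text{ is an }r^{2i+1}g\text{-pair}.\end{array} \tag{7}$$
The vectors $v_i,u_i$ with $0\le i<n$ lie in distinct summands $M_h$ and span a YD submodule. So they form a basis of $M$. Write $M=X\oplus Y$, where $X$ is spanned by the $v_i$ and $Y$ by the $u_i$.

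**The diagram.** Assume (6), and let $x\in X$, $y\in Y$. We apply Lemma 3(c) to (7). For $j=0$ it gives
$$c(x\otimes m)=gm\otimes x,\qquad c(y\otimes m)=r^{-1}gm\otimes y,$$
where $g=z^sa=z^srb$ acts as $q$ on $X$ and as $qr$ on $Y$. For $j=1$ it gives
$$c(x\otimes m)=q\,m\otimes x,\qquad c(y\otimes m)=q\,rm\otimes r^{-1}y.$$

In both cases, eigenbases of $r$ in $X$ and in $Y$ diagonalize $c$. Every vertex has label $q$, and an edge inside $X$ or inside $Y$ has label $q^2$. An edge between $X$ and $Y$ has label $q^2$ if the two eigenvalues of $r$ agree, and $-q^2$ if they are opposite.

For $L=2$ the eigenvalues are $\eta$ and $\lambda\eta$, so the diagram is $D(q,\lambda q^2)$. For $L=4$ and $\lambda=1$, the eigenvalues on each of $X$ and $Y$ are $\pm\sqrt\eta$, so the diagram is $Q(q)$. This proves Theorem 2. ∎

## 4. Proof of Theorem 1

**Lemma 5.** *Suppose that $V$ has diagram $D(q,\theta)$ and $\dim\mathfrak B(V)<\infty$. Then $q\ne1$, and one of the following holds: $\theta=1$; $\theta=q^{-1}$; $q=-1$; or $q=-\theta^2$ with $\theta$ of order $12$.*

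This can be read from the rank-two table of [H2], as in [S1]. We prove it directly from three standard facts. Let $x_1,x_2$ be a diagonal basis of $V$. Realize $V$ as a YD module over $\mathbb Z^2=\langle g_1,g_2\rangle$, with $\delta x_i=g_i\otimes x_i$ and $g_ix_k=q_{ik}x_k$.

**(F1)** *PBW basis and real roots* ([K, H1]; see [AA, §2]). If $\dim\mathfrak B(V)<\infty$, its $\mathbb Z^2$-graded Hilbert series is
$$\prod_{\nu\in\Phi}\bigl(1+\mathbf t^\nu+\dots+\mathbf t^{(N_\nu-1)\nu}\bigr).$$
Here $\Phi\subset\mathbb N_0^2$ is a set, without repetitions, of vectors with coprime coordinates. For $\nu=(i,k)$, the integer $N_\nu\ge2$ is the order of $q^{i^2+k^2}\theta^{ik}$.

**(F2)** *Cartan type* [H1]. If $\dim\mathfrak B(V)<\infty$ and $\theta=q^{-m}$ with $m\ge0$ minimal, then $\left(\begin{smallmatrix}2&-m\\-m&2\end{smallmatrix}\right)$ is of finite type, that is, $m\le1$.

**(F3)** *Coinvariants* ([AS, Lemma 3.7], [HS, Theorem 13.2.8]). The element $y_k=(\operatorname{ad}x_1)^kx_2$ is nonzero if and only if
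$$\prod_{i<k}(1+q+\dots+q^i)(1-q^i\theta)\ne0.$$
The span $K$ of the $y_k$ is a YD module over $\mathfrak B(\Bbbk x_1)\#\Bbbk\mathbb Z^2$, with the adjoint action and $\delta y_0=g_2\otimes y_0$. Its braiding $c_K$ preserves degrees, and $\mathfrak B(V)\cong\mathfrak B(K)\otimes\mathfrak B(\Bbbk x_1)$ as graded spaces.

*Proof of Lemma 5.* Suppose $y_k\ne0$. Let $W_k\subset K\otimes K$ be the space with basis $y_i\otimes y_{k-i}$, $0\le i\le k$. The action of $x_1$ commutes with $c_K$ and is given by
$$y_i\otimes y_l\mapsto y_{i+1}\otimes y_l+q^iq_{12}\,y_i\otimes y_{l+1}.$$
It embeds $W_{k-1}$ in $W_k$. The quotient is spanned by $y_0\otimes y_k$, and in it
$$y_k\otimes y_0=(-q_{12})^kq^{k(k-1)/2}\,y_0\otimes y_k.$$
Also $c_K(y_0\otimes y_k)=q\,q_{21}^k\,y_k\otimes y_0$. By induction, the eigenvalues of $c_K$ on $W_k$ are $\kappa_0,\dots,\kappa_k$, where $\kappa_i=(-\theta)^iq^{1+i(i-1)/2}$. In particular,
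$$\kappa_0=q,\quad\kappa_1=-q\theta,\quad\kappa_2=q^2\theta^2,\quad\kappa_3=-q^4\theta^3,\quad\kappa_4=q^7\theta^4.$$

The Hilbert series of $\mathfrak B(K)$ is the product in (F1) without the factor for $(1,0)$. We have $(2l,2)\notin\Phi$, and $(2l,2)$ has only $l+1$ unordered decompositions $(i,1)+(2l-i,1)$. So the component of $\mathfrak B(K)$ of degree $(2l,2)$ has dimension at most $l+1$. This component is $W_{2l}/\ker(1+c_K)$, and $\dim W_{2l}=2l+1$. Hence
$$y_{2l}\ne0\ \Longrightarrow\ \text{at least }l\text{ of }\kappa_0,\dots,\kappa_{2l}\text{ equal }-1. \tag{8}$$

By (F1), $q$ has finite order at least $2$. By (F2), we may assume that $\theta$ is not a power of $q$. We may also assume $q\neq-1$. Then $y_k\ne0$ for all $k<\operatorname{ord}q$; in particular $y_2\ne0$. Since $\kappa_0,\kappa_1\ne-1$, (8) gives
$$q^2\theta^2=-1.$$
It follows that $q^2\ne-1$, since otherwise $\theta=\pm1$ would be a power of $q$. Also $(2,1)\in\Phi$ because $y_2\neq0$, so $q^5\theta^2=-q^3\ne1$.

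Now $\kappa_3^2=-q^2\neq1$ and $\kappa_4=q^3\ne-1$. So (8) forces $y_4=0$, that is, $\operatorname{ord}q\le4$. Hence $\operatorname{ord}q=3$. Then $\theta^2=-q$, and $\theta$ has order $12$. ∎

*Proof of Theorem 1.* Apply Theorem 2. In dimension one, $q=1$ would give a polynomial algebra. In dimension two, use Lemma 5.

The diagram $Q(q)$ contains $D(q,q^2)$ and $D(q,-q^2)$, whose Nichols algebras are subalgebras of $\mathfrak B(M)$. Lemma 5 applied to the first gives $\operatorname{ord}q\in\{2,3\}$. If the order is $3$, then $-q^2$ has order $6$, and Lemma 5 excludes the second. So $q=-1$, and $Q(-1)$ is two disjoint copies of $D(-1,-1)$. ∎

## 5. Where each type occurs

### All the parameters occur

Equation (3) is the YD condition itself. So, given a module and comodule with $\epsilon=(-1)^j$, it suffices to find a set of pairs whose entries span and which is stable, up to scalars, under the rule of Lemma 3(b) for $h=a$ and $h=r$.

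*Case A.* Take $g\in E$ of parity $j$, and scalars with $(\alpha\beta)^N=\mu^j$ and $(\alpha/\beta)^L=\lambda^j$. These conditions are forced by (1). Then (4) defines an $H$-module with basis $v,w$. Declaring $(v,w)$ to be a $g$-pair makes it a comodule. Up to scalars, $r$ fixes the pairs $(v,w)$ and $(w,v)$, and $a$ exchanges them. So this is a YD module.

*Case B, $L=2n$.* Take $\eta$ with $\eta^2=\lambda^j$. Take the space with basis $v_i,u_i$ ($0\le i<n$), and extend the indices by $v_{i+n}=\eta v_i$ and $u_{i+n}=\lambda\eta u_i$. Let $r$ raise indices by one.

- For $j=0$, take $g=z^sa$ and $\alpha^{2N}=1$. Put $av_i=\alpha v_{-i}$ and $au_i=\alpha u_{1-i}$.
- For $j=1$, take $g\in\langle\epsilon,z\rangle$ and $\gamma^N=\mu$. Put $av_i=u_{-i}$ and $au_i=\gamma v_{-i}$.

These actions satisfy (1). Define the coaction by (7). This is consistent: replacing $i$ by $i+n$ multiplies the group element by $e_0+\lambda e_1$ and, up to a common scalar, multiplies the second entry by $\lambda$.

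In (7), $r$ replaces $i$ by $i+1$. Up to scalars, $a$ replaces $i$ by $-i$, and it also exchanges the two columns when $j=1$. So we obtain a YD module. It is simple, because any simple submodule falls under Case B and has dimension $2n$.

### The conditions for finite dimension

All labels found in Section 3 are roots of unity. For such labels, the six diagrams of Theorem 1 are known to have finite-dimensional Nichols algebras [H2, AA]. We use this only for the "if" directions below. For $L=2n$, Sections 3 and 4 give the following table.

| Case | Families in [S1] | Diagonal iff | Diagram | Then $\dim\mathfrak B(M)<\infty$ iff |
|---|---|---|---|---|
| A, dimension $1$ | $\mathscr A,\bar{\mathscr A}$ | always | vertex $q$ | $q\ne1$ |
| A, dimension $2$, $j=0$, $\alpha^2=\beta^2$ | $\mathscr B,\mathscr C$ | always | $D(q,q^2)$ | $\operatorname{ord}q\in\{2,3\}$ |
| A, $j=0$, $\alpha^2\ne\beta^2$ | $\mathscr D,\mathscr E$ | always | $D(q,p^2)$ | $(q,p^2)$ is as in Lemma 5 |
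| A, $j=1$ | $\mathscr G,\mathscr H,\mathscr P$ | $p^2=q^2$ | $D(q,q^2)$ | $\operatorname{ord}q\in\{2,3\}$ |
| B, $n=1$ | $\mathscr I,\mathscr K$ | always | $D(q,\lambda q^2)$ | $q\ne1$ and $\lambda\in\{q^2,q^3\}$ |
| B, $n=2$, $j=0$ | $\mathscr I$ | $\lambda=\eta=1$ | $Q(q)$ | $q=-1$ |
| B, $n=2$, $j=1$ | $\mathscr K$ | $\lambda=1$ | $Q(q)$ | $q=-1$ |
| B, $n\ge3$ | $\mathscr I,\mathscr K$ | never | | |

The second column is read from Shi's definitions. We have $j=0$ exactly when $x_{12}$ acts as zero, and $d$ is the parity of the word lengths in the coaction. In Case A, $\alpha^2=\beta^2$ exactly when the $H$-module is a sum of lines. The table recovers the assignment of types to families in [S1, Theorem 1.2].

**Corollary 6.** *The type $\mathfrak{ufo}(8)$ occurs for a simple YD module over $A_{NL}^{\mu\lambda}$ if and only if $48\mid N$ and $16\mid L$.*

*Proof.* Only Case A with $j=0$ can give this diagram. There $q=\xi\rho$ and $p=\xi/\rho$, where $\xi=(\alpha\beta)^s$ and $\rho=(\alpha/\beta)^t$. Thus $\xi^N=\rho^L=1$. If $q=-\zeta^2$ and $p^2=\zeta$, then $\xi^4=\zeta^5$ and $\rho^4=\zeta^3$. So $\xi$ has order $48$ and $\rho$ has order $16$.

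Conversely, choose $\rho$ with $\rho^4=\zeta^3$, and take $g=zr$, $\alpha/\beta=\rho$ and $\alpha\beta=-\zeta^2/\rho$. The resulting module has diagram $D(-\zeta^2,\zeta)$. It is simple, because $r$ has distinct eigenvalues and $a$ exchanges its eigenlines. ∎

### The number of simple modules

The count in [S1, Theorem 3.1] also follows. Let $L=2n$.

In Case B there are $4N^2$ choices of parameters for each $j$. They are determined by the support of $M$ and the line $M_g$. This gives $8N^2$ simple modules of dimension $2n$.

In Case A there are $8N^2L^2$ choices of $(j,g,\alpha,\beta)$. The four pairs $(v,\pm w)$, $(w,\pm v)$ solve (4) with the data
$$(g,\alpha,\beta),\quad(\epsilon g,-\alpha,-\beta),\quad(\bar g,\beta,\alpha),\quad(\epsilon\bar g,-\beta,-\alpha).$$
By Lemma 3, the dimensions of the spaces of $h$-pairs, $h\in E$, add up to $2\dim M=4$. So if these four data are distinct, the four pairs are the only solutions up to scalars. Every nonzero submodule contains a solution. Hence the module is simple and determines its four data.

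Otherwise $(\bar g,\beta)$ equals $(g,\alpha)$ or $(\epsilon g,-\alpha)$, and there are just two distinct data. The module then splits into the two eigenlines of $a$, spanned by $v\pm w$ or by $v\pm\sqrt{-1}\,w$ respectively. Each line determines the two data. This situation requires $j=0$ and $n\mid t$, so it arises for $4N\cdot2N=8N^2$ choices.

Case A therefore gives $8N^2$ simple modules of dimension one, and $(8N^2L^2-8N^2)/4=2N^2(4n^2-1)$ of dimension two.
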